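\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\op}{\mathord{\texttt{(}}}
\newcommand{\cl}{\mathord{\texttt{)}}}
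\newcommand{\ev}[1]{\lceil #1\rceil_{\mathrm{ev}}}

\title{Graded multiplicities in the Kostant-Rallis setting by bracket matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Frohmader: the tableau formula for the graded multiplicities of $K$-types in the harmonics for $\GL(n,\R)$, $\GL(n,\C)$ and $\GL(n,\mathbb{H})$, and the branching rules for $\GL_n\downarrow\Or_n$ and $\GL_{2n}\downarrow\Sp_{2n}$ behind it. The Pieri rule and the dual Jacobi-Trudi formulas express a branching multiplicity as a signed count of binary matrices. One sign-reversing involution cancels every matrix except the required tableaux. The argument holds in all ranks and needs no spinor models, insertion algorithms or crystal theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kostant-Rallis setting}
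We work over $\C$ with the three symmetric pairs $(G,K)$ below. The table lists the corresponding real group, the $K$-module $\p$ in the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\p$, the centralizer $M\subset K$ of a Cartan subspace, and the dimension $N$ of the defining representation of $K$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$G_{\R}$ & $G,K$ & $\p$ & $M$ & $N$\\
\hline
$\GL(n,\R)$ & $\GL_n,\Or_n$ & symmetric $n\times n$ matrices & $\Or_1^n$ & $n$\\
$\GL(n,\C)$ & $\GL_n^2,\GL_n$ & all $n\times n$ matrices & $\GL_1^n$ & $n$\\
$\GL(n,\mathbb H)$ & $\GL_{2n},\Sp_{2n}$ & antisymmetric $2n\times 2n$ matrices & $\Sp_2^n$ & $2n$
\end{tabular}
\end{center}

Write $\Ha\subset\C[\p]$ for the $K$-harmonic polynomials. As a graded $K$-module, $\Ha$ is the coordinate ring of the $K$-nilpotent cone.

\begin{thm}[\cite{KR}]\label{thm:KR}
Multiplication is an isomorphism $\C[\p]^K\otimes\Ha\to\C[\p]$ of graded $K$-modules. If the grading is forgotten, then $\Ha\cong\Ind_M^K1$.
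\end{thm}

Let $\pi^\nu_K$ be the irreducible representation labeled by $\nu\in\widehat K$. Put $\mult(\pi^\nu_K,U)=\dim\Hom_K(\pi^\nu_K,U)$ and, for graded $U$, put $\mult_q(\pi^\nu_K,U)=\sum_d\mult(\pi^\nu_K,U_d)q^d$. The polynomials
\[
m^{\nu,0}_{(G,K)}(q)=\mult_q(\pi^\nu_K,\Ha)
\]
are the subject of the following theorem of Frohmader \cite[Theorem 6.1]{Fro}.

\begin{thm}[Theorem \ref{thm:graded} below]
For each of the three pairs and every $\nu\in\widehat K$,
\[
m^{\nu,0}_{(G,K)}(q)=\sum_{T\in(\mathcal T^\nu_K)_0}q^{d(T)}.
\]
Here $(\mathcal T^\nu_K)_0$ is an explicit set of $\dim(\pi^\nu_K)^M$ tableaux, and $d(T)$ is read off from the signature rule.
\end{thm}

For $K=\GL_n$ these are Kostant's generalized exponents, and $d(T)$ is a form of the charge of Lascoux and Sch\"utzenberger \cite{LS}. For the other two pairs, alternating formulas were found by Wallach and Willenbring \cite{WW} and by Mason-Brown \cite{MB}. The tableau formula has recently been used to explain recurrences for $(\GL_4,\Or_4)$ \cite{FW}. Our aim is a short proof of it that starts from classical facts.

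\subsection{Branching rules}
The hard step is to extend Littlewood's restriction rules beyond the stable range. Let $\Par_n^{(2)}$ be the set of partitions with at most $n$ rows, all of even length. Let $\Par^{(1,1)}_{2n}$ be the set of partitions with at most $2n$ rows and all columns of even length.

\begin{thm}[Corollary \ref{cor:branching} below]
For every polynomial representation $\pi^\lambda_{\GL_N}$ and every $\nu\in\widehat K$,
\[
\mult(\pi^\nu_{\Or_n},\pi^\lambda_{\GL_n})=\sum_{\mu\in\Par^{(2)}_n}c^\lambda_{\mu\nu}(\Or_n),
\qquad
\mult(\pi^\nu_{\Sp_{2n}},\pi^\lambda_{\GL_{2n}})=\sum_{\mu\in\Par^{(1,1)}_{2n}}c^\lambda_{\mu\nu}(\Sp_{2n}),
\]
where $c^\lambda_{\mu\nu}(K)$ counts the lowest-weight companion tableaux for $c^\lambda_{\mu\nu}$ that are $K$-tableaux.
\end{thm}

In \cite{Fro} these rules are obtained by translating earlier ones. The symplectic rule comes from Kwon \cite{Kwon} and Lecouvey and Lenart \cite{LL}. It is also equivalent to Sundaram's rule \cite{Sun}, by work of Sathish Kumar and Torres \cite{KuT}; see also \cite{Aze}. The orthogonal rule comes from Jang and Kwon \cite{JK}. Their proof, the only earlier one we know, rests on the spinor model for crystals of type $D_\infty$ and a separation algorithm for that model. We use none of these results.

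\subsection{Binary matrices}
Record each column of a tableau as a $0$-$1$ vector. Semistandardness then says that, for each pair of adjacent columns, a certain word in brackets has no unmatched closing bracket. The extra condition on orthogonal or symplectic tableaux says the same about one more word.

The multiplicity of a product of exterior powers in a $\GL_N$-module restricted to $K$ is also a number of $0$-$1$ matrices, which we call admissible. The main point, Lemma \ref{lem:key}, is that admissibility survives when the unmatched brackets of any one of these words are reset. The reflection principle then gives the branching rules.

Most of the ingredients are known. Without the extra word, our argument is the proof of the Littlewood-Richardson rule by Remmel and Shimozono \cite{RS}, written for binary matrices as in van Leeuwen \cite{vL}. Cancellation at the first exit from a Weyl chamber of arbitrary type is used by Littelmann \cite{Lit}. The extra word is the signature of the extra node for a crystal of type $D$ or $C$. Such crystals appear in combinatorial Howe duality; see \cite{GGL,HK,Lee} for the symplectic case. Okada \cite{Oka} also combines the Pieri rule with restriction to $K$ to decompose products of exterior powers. Our last step, which factors out the invariants, follows \cite{LL,Fro}. What we have not found in the literature is the $j=0$ case of Lemma \ref{lem:key} and the resulting proof of the branching rules.

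\subsection{Outline}
Section \ref{sec:prelim} states everything we quote besides Theorem \ref{thm:KR}: the Pieri rule, the decomposition of $\C[\p]$, the spherical representations, and the determinantal character formulas. Section \ref{sec:matrices} introduces admissible matrices and their bracket words. The branching rules are proved in Section \ref{sec:branching}, and the graded multiplicity formula in Section \ref{sec:graded}.

\section{Representation theory preliminaries}\label{sec:prelim}

\subsection{Conventions for \texorpdfstring{$\GL_N$}{GLN}}
We label representations of $\GL_N$ by their lowest weights. Let
\[
D=\{a\in\Z^N: a_1\le a_2\le\dots\le a_N\},
\]
and let $V_a$ be the irreducible rational representation with lowest weight $a\in D$. It is polynomial when $a_1\ge0$. Thus $\pi^\lambda_{\GL_N}=V_{w_0\lambda}$, where $w_0$ reverses the coordinates. We write $|a|=\sum_i a_i$, $\mathbf 1=(1,\dots,1)$, and $\Lambda^k=\Lambda^k\C^N$. The Pieri rule is
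\begin{equation}\label{eq:pieri}
V_a\otimes\Lambda^k\cong\bigoplus_{c\in\{0,1\}^N,\ |c|=k,\ a+c\in D}V_{a+c}.
\end{equation}

\subsection{Parameterization of representations}
Let $\nu'$ denote the conjugate of a partition $\nu$. The set $\widehat K$ consists of partitions $\nu$ with $\nu_1'+\nu_2'\le n$ for $\Or_n$, and of partitions with $\nu_1'\le n$ for $\Sp_{2n}$. For $\GL_n$ it consists of pairs $\nu=(\nu^+,\nu^-)$ with at most $n$ rows in total, the highest weight being $(\nu^+_1,\nu^+_2,\dots,-\nu_2^-,-\nu_1^-)$.

All tableaux are semistandard with entries in $\{1,\dots,N\}$. Let $T_j(i)$ be the number of entries at most $i$ in column $j$ of $T$. The $i$th coordinate of $\wt T\in\Z^N$ is the number of entries equal to $i$.

\begin{defn}\label{def:tableaux}
A \emph{$K$-tableau} of shape $\nu\in\widehat K$ is
\begin{enumerate}
\item for $\Or_n$, a tableau $T$ of shape $\nu$ with $T_1(i)+T_2(i)\le i$ for $1\le i\le n$;
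\item for $\Sp_{2n}$, a tableau $T$ of shape $\nu$ with $T_1(2i)\le i$ for $1\le i\le n$;
\item for $\GL_n$, a pair $T=(T^+,T^-)$ of tableaux of shapes $\nu^+,\nu^-$ with $T^+_1(i)+T^-_1(i)\le i$ for $1\le i\le n$. We put $\wt T=\wt T^+-\wt T^-$.
\end{enumerate}
\end{defn}

The word $w(T)$ of a tableau reads the rows from bottom to top, each from left to right. The word of a pair $(T^+,T^-)$ is the reverse of $w(T^-)$ with every letter barred, followed by $w(T^+)$. For $1\le i<N$, the \emph{$i$-score} of a collection of letters counts $+1$ for each $i$ or $\overline{i+1}$, and $-1$ for each $i+1$ or $\overline{i}$. Define
\[
\varphi_i(T)=\text{the largest $i$-score of an initial segment of $w(T)$},
\]
where the empty segment is allowed. This is the usual crystal statistic: it is the number of letters of score $+1$ that the signature rule leaves uncancelled.

For $K=\Or_n$ or $\Sp_{2n}$, define a subgroup $E\subset\Z^N$ by
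\[
E=(2\Z)^n\quad\text{for }\Or_n,\qquad E=\{a: a_{2i-1}=a_{2i}\text{ for }1\le i\le n\}\quad\text{for }\Sp_{2n}.
\]

\begin{defn}
The set $(\mathcal T^\nu_K)_0$ consists of the $K$-tableaux $T$ of shape $\nu$ with $\wt T=0$ if $K=\GL_n$, and with $\wt T\in E$ otherwise. For $\Sp_{2n}$ we also impose the \emph{ballot condition}: no final segment of $w(T)$ contains more letters $2i$ than letters $2i-1$, for any $i$.
\end{defn}

These are the tableaux of $M$-weight zero in \cite{Fro}. If $K=\Sp_{2n}$ and $\wt T\in E$, the whole word has $(2i-1)$-score zero. The ballot condition then says exactly that $\varphi_{2i-1}(T)=0$ for all $i$.

\subsection{\texorpdfstring{$\C[\p]$}{C[p]} as a multiplicity-free space}
We quote the following from \cite[Theorems 5.6.7, 5.7.3, 5.7.5 and Section 12.3]{GW}.

\begin{thm}\label{thm:classical}~
\begin{enumerate}
\item For $K=\GL_n$, the degree $d$ part of $\C[\p]$ is the sum of the $K$-modules $V_b^*\otimes V_b$ over $b\in D$ with $b_1\ge0$ and $|b|=d$.
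\item For $K=\Or_n$ or $\Sp_{2n}$, the degree $d$ part of $\C[\p]$ is the sum of the $K$-modules $V_b$ over $b\in D\cap E$ with $b_1\ge0$ and $|b|=2d$.
\item For $K=\Or_n$ or $\Sp_{2n}$ and $a\in D$, the space $V_a^K$ has dimension $1$ if $a\in E$ and is zero otherwise.
\end{enumerate}
\end{thm}

Part (3) is the Cartan-Helgason theorem for these pairs. The polynomial case implies the rational case, since $\det^2$ is trivial on $K$.

\subsection{Characters of \texorpdfstring{$K$}{K}}
Let $K=\Or_n$ or $\Sp_{2n}$. Let $e_k$ be the character of $\Lambda^k$, which is zero unless $0\le k\le N$. On $K$ we have $e_{N-k}=e_Ne_k$ and $e_N^2=1$, and $e_N=1$ on $\Sp_{2n}$. Fix $\nu\in\widehat K$ and an integer $r\ge\max(2,\nu_1)$. The dual Jacobi-Trudi formulas give the character of $\pi^\nu_K$ on the whole group $K$:
\begin{equation}\label{eq:JT}
\chi^\nu_{\Or_n}=\tfrac12\det\bigl(e_{\nu'_i-i+j}+e_{\nu'_i-i-j+2}\bigr)_{i,j=1}^r,\qquad
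\chi^\nu_{\Sp_{2n}}=\det\bigl(e_{\nu'_i-i+j}-e_{\nu'_i-i-j}\bigr)_{i,j=1}^r.
\end{equation}
These are Weyl's determinants \cite[Chapter VII]{Weyl}, recalled in \cite[Section 2]{Oka}, in the dual form of Koike and Terada \cite{KT}.

We rewrite them as sums over a Weyl group $W$ acting on $\R^r$. The simple roots are $\alpha_j=\epsilon_{j+1}-\epsilon_j$ for $1\le j<r$, together with $\alpha_0$ from the table.
\begin{center}
\begin{tabular}{c|c|c|l}
$K$ & $\alpha_0$ & $\rho$ & $W$\\
\hline
$\Or_n$ & $\epsilon_1+\epsilon_2$ & $(0,1,\dots,r-1)$ & signed permutations with an even number of signs\\
$\Sp_{2n}$ & $2\epsilon_1$ & $(1,2,\dots,r)$ & all signed permutations
\end{tabular}
\end{center}
Let $s_j$ be the reflection in $\alpha_j$. For $k\in\Z^r$ put
\[
\xi(k)=\rho+\bigl(\tfrac N2-k_1,\dots,\tfrac N2-k_r\bigr).
\]
Then
\begin{equation}\label{eq:pairing}
\langle\xi(k),\alpha_j^\vee\rangle-1=
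\begin{cases}
k_j-k_{j+1} & \text{if } j\ge1,\\
n-k_1-k_2 & \text{if } j=0,\ K=\Or_n,\\
n-k_1 & \text{if } j=0,\ K=\Sp_{2n}.
\end{cases}
\end{equation}
Since $\nu\in\widehat K$, the vector $\eta=\xi(\nu')$ is strictly dominant. Each point of the orbit $W\eta$ is therefore $w\eta$ for a unique $w$, and we give that point the sign $\sgn(w\eta)=\sgn w$.

\begin{lemma}\label{lem:weyl}
$\displaystyle\chi^\nu_K=\sum_{k\in\Z^r,\ \xi(k)\in W\eta}\sgn(\xi(k))\,e_{k_1}\cdots e_{k_r}.$
\end{lemma}

\begin{proof}
Put $f(x)=e_{N/2-x}$, so that $f(-x)=e_Nf(x)$. The matrix entries in \eqref{eq:JT} are
\[
f(\eta_i-\rho_j)\pm f(\eta_i+\rho_j)=f(\eta_i-\rho_j)\pm e_Nf(-\eta_i-\rho_j).
\]
Expand the determinant over a permutation and the set $J$ of columns in which the second summand is chosen. For $\Sp_{2n}$ this gives $\sum_{w\in W}\sgn(w)\prod_jf((w\eta)_j-\rho_j)$, which is the claim. For $\Or_n$ the two summands in column $1$ are equal, because $\rho_1=0$. We may therefore drop the factor $\frac12$ and keep only the terms with $|J|$ even. For these $e_N^{|J|}=1$, and we obtain the same expression.
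\end{proof}

\section{Binary matrices and tableaux}\label{sec:matrices}

In this section $K=\Or_n$ or $\Sp_{2n}$, and $b\in D$ is fixed. A \emph{matrix} is an $N\times r$ matrix $A$ with entries in $\{0,1\}$. Its columns are $A_1,\dots,A_r$, and we write $\xi(A)=\xi(|A_1|,\dots,|A_r|)$.

\subsection{Admissible matrices}

\begin{defn}
Given $A$, define $a^0,\dots,a^r\in\Z^N$ by $a^r=b$ and $a^j=a^{j-1}+A_j$. We call $A$ \emph{admissible} if every $a^j$ lies in $D$ and $a^0$ lies in $E$.
\end{defn}

\begin{prop}\label{prop:count}
The number of admissible matrices with column sums $k_1,\dots,k_r$ is
\[
\dim\Hom_K(\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_r},V_b).
\]
\end{prop}

\begin{proof}
Write $U$ for the tensor product. By \eqref{eq:pieri}, the number in question is
\[
\sum_{a\in D\cap E}\dim\Hom_{\GL_N}(V_a\otimes U,V_b)=\sum_{a\in D\cap E}\dim\Hom_{\GL_N}(V_a,U^*\otimes V_b).
\]
By Theorem \ref{thm:classical}(3), the right side is $\dim(U^*\otimes V_b)^K$.
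\end{proof}

\subsection{Bracket words}
For $0\le j<r$, the \emph{$j$-word} of $A$ is formed by reading the pairs of entries below for $i=1,2,\dots$ in turn. A pair contributes an opening bracket, a closing bracket, or nothing.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $i$th pair & $\op$ & $\cl$\\
\hline
$j\ge1$ & $(A_{i,j},A_{i,j+1})$ & $(1,0)$ & $(0,1)$\\
$j=0$, $K=\Or_n$ & $(A_{i,1},A_{i,2})$ & $(0,0)$ & $(1,1)$\\
$j=0$, $K=\Sp_{2n}$ & $(A_{2i-1,1},A_{2i,1})$ & $(0,0)$ & $(1,1)$
\end{tabular}
\end{center}
To \emph{reverse} a bracket is to complement both entries of its pair. Two facts are immediate from the table and \eqref{eq:pairing}. First,
\begin{equation}\label{eq:excess}
\langle\xi(A),\alpha_j^\vee\rangle=1+\#\{\text{opening brackets}\}-\#\{\text{closing brackets}\}.
\end{equation}
Second, reversing an opening bracket of the $j$-word subtracts $\alpha_j$ from $\xi(A)$, and reversing a closing bracket adds $\alpha_j$.

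Match brackets in the usual way. The unmatched ones spell $\cl^u\op^v$ for some $u,v\ge0$.

\begin{lemma}\label{lem:key}
Let $A$ be admissible. Form $\tilde A$ by reversing some unmatched brackets of the $j$-word, in such a way that the brackets in the unmatched positions again spell a word $\cl\cdots\cl\op\cdots\op$. Then $\tilde A$ is admissible, and its $j$-word has the same matched pairs as that of $A$.
\end{lemma}

\begin{proof}
The unmatched brackets are separated by balanced words, so the matching does not change. In particular, if two consecutive brackets in the $j$-word of $\tilde A$ spell $\op\cl$, then neither was reversed.

Let $\tilde a^0,\dots,\tilde a^r$ be the vectors attached to $\tilde A$. Say that $x\in\Z^N$ has a \emph{descent} at $i$ if $x_i>x_{i+1}$. If rows $i$ and $i+1$ of the matrix are unchanged, then so are coordinates $i$ and $i+1$ of these vectors, and none of them has a descent at $i$. We get a contradiction by showing that any descent lies in unchanged rows. We use the following remark, for $y\in D$ and $c\in\{0,1\}^N$. A descent of $y+c$ at $i$ forces $(c_i,c_{i+1})=(1,0)$, and a descent of $y-c$ at $i$ forces $(c_i,c_{i+1})=(0,1)$.

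\emph{Case $j\ge1$.} The only vector that changes is $\tilde a^j=a^{j-1}+\tilde A_j=a^{j+1}-\tilde A_{j+1}$. If it has a descent at $i$, then the pairs in rows $i$ and $i+1$ are $(1,0)$ and $(0,1)$. They spell $\op\cl$, so these rows are unchanged.

\emph{Case $j=0$, $K=\Or_n$.} Only $\tilde a^0$ and $\tilde a^1$ change. The coordinates of $\tilde a^0$ change by $0$ or $\pm2$, so $\tilde a^0\in E$. At a descent, $\tilde a^0=a^2-\tilde A_1-\tilde A_2$ must therefore drop by at least $2$. This forces the pairs in the two rows to be $(0,0)$ and $(1,1)$. They spell $\op\cl$, so the rows are unchanged. Hence $\tilde a^0\in D$. A descent of $\tilde a^1=\tilde a^0+\tilde A_1=a^2-\tilde A_2$ now forces the pairs to be $(1,0)$ and $(0,1)$. These are not brackets of the $0$-word, so again the rows are unchanged.

\emph{Case $j=0$, $K=\Sp_{2n}$.} Only $\tilde a^0=a^1-\tilde A_1$ changes. Its coordinates $2i-1$ and $2i$ change by the same amount, so $\tilde a^0\in E$. A descent can thus occur only at an even index $2i$, and it forces $\tilde A_{2i,1}=0$ and $\tilde A_{2i+1,1}=1$. Because $\tilde a^0\in E$ and $\tilde a^0+\tilde A_1\in D$, we have $\tilde A_{2i-1,1}\le\tilde A_{2i,1}$ and $\tilde A_{2i+1,1}\le\tilde A_{2i+2,1}$. So the first column reads $0,0,1,1$ in rows $2i-1,\dots,2i+2$. This spells $\op\cl$, and the rows are unchanged.
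\end{proof}

\subsection{Tableaux and the signature rule}
Let $T$ be an array with at most $r$ strictly increasing columns, aligned at the top. Its matrix $A$ has $A_{i,j}=1$ exactly when $i$ occurs in column $j$. Every matrix arises from a unique such array.

\begin{lemma}\label{lem:tableaux}
The array $T$ is a semistandard tableau if and only if no $j$-word with $j\ge1$ has an unmatched closing bracket. It is a $K$-tableau if and only if this also holds for $j=0$.
\end{lemma}

\begin{proof}
A word has no unmatched closing bracket exactly when closing brackets never outnumber opening ones in an initial segment. After $i$ pairs have been read, the excess of opening brackets is
\[
T_j(i)-T_{j+1}(i),\qquad i-T_1(i)-T_2(i),\qquad i-T_1(2i)
\]
in the three rows of the table. The inequalities $T_j(i)\ge T_{j+1}(i)$ characterize semistandard tableaux, and the others are those of Definition \ref{def:tableaux}.
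\end{proof}

The next lemma is the familiar fact that the signature rule may be applied by columns.

\begin{lemma}\label{lem:columns}
For any tableau $T$, the number $\varphi_i(T)$ is the maximum over $k\ge0$ of the $i$-score of the first $k$ columns.
\end{lemma}

\begin{proof}
Consider a box containing $i$ such that every entry strictly below it and strictly to its right exceeds $i+1$. Every entry strictly above it and weakly to its left is less than $i$. So the initial segment of $w(T)$ ending at this box has the same score as the columns up to and including this box.

If the maximum over initial segments is positive, it is attained at the last $i$ of some row. If the maximum over columns is positive, it is attained at a column containing $i$ but not $i+1$. In both cases the box containing $i$ is of the kind just considered. Both maxima are nonnegative, so each is at most the other.
\end{proof}

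Since $a^k=a^0+A_1+\dots+A_k$, the lemma shows that for the matrix of a tableau $T$,
\begin{equation}\label{eq:chain}
a^0,\dots,a^r\in D\quad\Longleftrightarrow\quad a^0_{i+1}-a^0_i\ge\varphi_i(T)\ \text{ for }1\le i<N.
\end{equation}

\section{Branching rules}\label{sec:branching}

\subsection{The rules and an example}

\begin{thm}\label{thm:branching}
Let $K=\Or_n$ or $\Sp_{2n}$, let $b\in D$, and let $\nu\in\widehat K$. Then $\mult(\pi^\nu_K,V_b)$ is the number of $K$-tableaux $T$ of shape $\nu$ for which $a=b-\wt T$ satisfies
\begin{equation}\label{eq:rule}
a\in E\qquad\text{and}\qquad a_{i+1}-a_i\ge\varphi_i(T)\ \text{ for }1\le i<N.
\end{equation}
For each such $T$, we have $a_1\ge0$ if and only if $b_1\ge0$.
\end{thm}

To compare this with \cite{Fro}, let $\lambda,\mu$ be partitions with at most $N$ rows, and let $L^\mu$ be the lowest-weight tableau of shape $\mu$. The coefficient $c^\lambda_{\mu\nu}(K)$ is the number of $K$-tableaux $T$ of shape $\nu$ such that $L^\mu\otimes T$ is a lowest-weight element of weight $w_0\lambda$. Being of lowest weight means that no initial segment of the word $w(L^\mu)w(T)$ has positive $i$-score, for any $i$.

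\begin{cor}\label{cor:branching}
The multiplicity $\mult(\pi^\nu_K,\pi^\lambda_{\GL_N})$ is the sum of $c^\lambda_{\mu\nu}(K)$ over $\mu\in\Par_n^{(2)}$ if $K=\Or_n$, and over $\mu\in\Par_{2n}^{(1,1)}$ if $K=\Sp_{2n}$.
\end{cor}

\begin{proof}
Put $b=w_0\lambda$ and $a=w_0\mu$. The word $w(L^\mu)$ has no initial segment of positive score, and its total $i$-score is $a_i-a_{i+1}$. So $T$ is counted by $c^\lambda_{\mu\nu}(K)$ exactly when $a=b-\wt T$ and the inequalities in \eqref{eq:rule} hold. As $\mu$ runs over the stated set, $a$ runs over the elements of $D\cap E$ with $a_1\ge0$. Now apply Theorem \ref{thm:branching}.
\end{proof}

\begin{example}\label{ex:O4}
Take $K=\Or_4$, $\nu=(2,2)$, $b=(0,0,2,2)$ and $r=2$. Lemma \ref{lem:weyl} reads
\[
\chi^\nu_K=e_2e_2-e_1e_3-e_3e_3+e_2e_4.
\]
Since $b$ and $a^0$ are even, the two columns of an admissible matrix are equal. The terms $e_1e_3$ and $e_2e_4$ therefore contribute nothing, and every $1$-word is empty. The other two terms give five matrices.
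\begin{center}
\begin{tabular}{c|c|cc|cc}
common column & $0011$ & $1010$ & $1011$ & $1100$ & $1110$\\
\hline
$0$-word & \texttt{(())} & \texttt{)()(} & \texttt{)())} & \texttt{))((} & \texttt{)))(}\\
sign & $+$ & $+$ & $-$ & $+$ & $-$
\end{tabular}
\end{center}
The involution below cancels the last four in pairs. The remaining matrix is the $\Or_4$-tableau with rows $33$ and $44$, and the multiplicity is $1$.
\end{example}

\subsection{Proof of Theorem \ref{thm:branching}}
Let $X$ be the set of admissible matrices $A$ with $\xi(A)\in W\eta$. Lemma \ref{lem:weyl} and Proposition \ref{prop:count} give
\begin{equation}\label{eq:signed}
\mult(\pi^\nu_K,V_b)=\sum_{A\in X}\sgn(\xi(A)).
\end{equation}

Call $A\in X$ \emph{bad} if one of its words has an unmatched closing bracket. For each $j$ whose word has one, let $t_j$ be the row containing the first such bracket. If that bracket occupies two rows, take the lower one. Choose the $j$ for which $(t_j,j)$ is lexicographically smallest. The unmatched brackets of the $j$-word spell $\cl^u\op^v$ with $u\ge1$. Define $\tilde A$ by the replacement
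\[
\cl^{u}\op^{v}\ \longmapsto\ \cl^{v+1}\op^{u-1}.
\]
By Lemma \ref{lem:key}, $\tilde A$ is admissible. The number of closing brackets has grown by $v+1-u$, which equals $\langle\xi(A),\alpha_j^\vee\rangle$ by \eqref{eq:excess}. Hence $\xi(\tilde A)=s_j\xi(A)$. So $\tilde A$ lies in $X$ and has the opposite sign.

The replacement leaves the first unmatched closing bracket in place, so it changes only rows below $t_j$. In any word, the first unmatched closing bracket is the first place where closing brackets outnumber opening ones. Thus the first $t_j$ rows determine which indices $j'$ have $t_{j'}\le t_j$, and they determine those values $t_{j'}$. It follows that $\tilde A$ is bad and selects the same $j$. Repeating the replacement restores $\cl^u\op^v$. So $A\mapsto\tilde A$ is a sign-reversing involution, and the bad matrices cancel from \eqref{eq:signed}.

If $A\in X$ is not bad, then $\xi(A)$ is strictly dominant by \eqref{eq:excess}. Hence $\xi(A)=\eta$, the sign is $+1$, and the column sums are $\nu'_1,\dots,\nu'_r$. By Lemma \ref{lem:tableaux}, the surviving terms are exactly the admissible matrices of $K$-tableaux of shape $\nu$. For such a matrix $a^0=b-\wt T$, and by \eqref{eq:chain} admissibility is condition \eqref{eq:rule}. This proves the formula.

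For the last assertion, note that $b_1-a_1$ is the number of $1$'s in $T$. An $\Or_n$-tableau contains at most one $1$, and $a_1$ is even, so $a_1\ge0$ if and only if $b_1\ge0$. For $\Sp_{2n}$, condition \eqref{eq:rule} gives $\varphi_1(T)=0$. If $T$ contained a $1$, its first column would contain $1$ but not $2$, and Lemma \ref{lem:columns} would give $\varphi_1(T)\ge1$. So $a_1=b_1$ in this case. \qed

\subsection{The Littlewood-Richardson rule}
For $K=\GL_n$ we need only the classical rule. If $a,b\in D$ and $\kappa$ is a partition with at most $n$ rows, it states that
\begin{equation}\label{eq:LR}
\mult(V_b,V_a\otimes\pi^\kappa_{\GL_n})=\#\{S\text{ of shape }\kappa:\ a+\wt S=b,\ \ a_{i+1}-a_i\ge\varphi_i(S)\text{ for all }i\}.
\end{equation}
The proof just given yields this as well. Omit the $0$-word, take $W=S_r$, replace the condition $a^0\in E$ by $a^0=a$, and start from \eqref{eq:pieri} and $\chi^\kappa_{\GL_n}=\det(e_{\kappa'_i-i+j})$. We pass to rational tableaux by complementing columns, as in Stembridge \cite{Ste}.

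\begin{prop}\label{prop:GL}
For $\nu\in\widehat{\GL}_n$ and $b\in D$, the multiplicity $\mult(\pi^\nu_{\GL_n},V_b^*\otimes V_b)$ is the number of $T\in(\mathcal T^\nu_{\GL_n})_0$ with $b_{i+1}-b_i\ge\varphi_i(T)$ for all $i$.
\end{prop}

\begin{proof}
Put $\ell=\nu^-_1$. Then $\pi^\nu_{\GL_n}\otimes\det^\ell=\pi^\kappa_{\GL_n}$ for a partition $\kappa$, and the multiplicity we want is that of $V_b$ in $V_{b-\ell\mathbf 1}\otimes\pi^\kappa_{\GL_n}$.

Given $T=(T^+,T^-)$, form an array $S$ as follows. Its first $\ell$ columns are the complements in $\{1,\dots,n\}$ of the columns of $T^-$, taken from right to left. Its remaining columns are those of $T^+$. Thus $S_j(i)=i-T^-_{\ell+1-j}(i)$ for $j\le\ell$, and $S_{\ell+j}(i)=T^+_j(i)$. The inequalities $S_j(i)\ge S_{j+1}(i)$ say that $T^-$ and $T^+$ are semistandard and satisfy Definition \ref{def:tableaux}(3). So $T\mapsto S$ is a bijection from $\GL_n$-tableaux of shape $\nu$ to tableaux of shape $\kappa$, and $\wt S=\wt T+\ell\mathbf 1$.

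Let $\delta$ be the $i$-score of the unbarred tableau $T^-$. The scores of initial segments of $w(T)$ are the numbers $\sigma-\delta$, where $\sigma$ is the score of an initial segment of $w(T^-)$ or of $w(T^+)$. Likewise, the scores of initial sets of columns of $S$ are the numbers $\sigma-\delta$, where $\sigma$ is the score of an initial set of columns of $T^-$ or of $T^+$. By Lemma \ref{lem:columns},
\[
\varphi_i(T)=\max\{\varphi_i(T^-),\varphi_i(T^+)\}-\delta=\varphi_i(S).
\]
Now apply \eqref{eq:LR} with $a=b-\ell\mathbf 1$.
\end{proof}

\section{Graded multiplicities of \texorpdfstring{$K$}{K}-types}\label{sec:graded}

Write $\ev{x}$ for the least even integer that is at least $x$.

\begin{thm}\label{thm:graded}
For each of the three pairs $(G,K)$ and every $\nu\in\widehat K$,
\[
m^{\nu,0}_{(G,K)}(q)=\sum_{T\in(\mathcal T^\nu_K)_0}q^{d(T)},
\]
where
\[
d(T)=
\begin{dcases}
\frac12\Bigl(|\nu|+\sum_{i=1}^{n-1}(n-i)\ev{\varphi_i(T)}\Bigr) & \text{for }(\GL_n,\Or_n),\\
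\sum_{i=1}^{n-1}(n-i)\varphi_i(T) & \text{for }(\GL_n^2,\GL_n),\\
\frac12\Bigl(|\nu|+\sum_{i=1}^{n-1}(2n-2i)\varphi_{2i}(T)\Bigr) & \text{for }(\GL_{2n},\Sp_{2n}).
\end{dcases}
\]
In particular, $(\mathcal T^\nu_K)_0$ has $\dim(\pi^\nu_K)^M$ elements.
\end{thm}

\begin{example}
For $\Or_4$ and $\nu=(2,2)$, the set $(\mathcal T^\nu_K)_0$ has two elements. The tableau with rows $33$ and $44$ has every $\varphi_i$ equal to zero, so its degree is $2$. It accounts for the copy of $\pi^\nu_K$ in $V_{(0,0,2,2)}\subset\C[\p]_2$ found in Example \ref{ex:O4}. The tableau with rows $22$ and $44$ has $\varphi_2=2$ and $\varphi_1=\varphi_3=0$, so its degree is $4$. The graded multiplicity is $q^2+q^4$.
\end{example}

\subsection{Proof of Theorem \ref{thm:graded}}
Let $K=\Or_n$ or $\Sp_{2n}$. Insert Theorem \ref{thm:branching} into Theorem \ref{thm:classical}(2) and sum over $a=b-\wt T$ in place of $b$. This gives
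\[
\mult_q(\pi^\nu_K,\C[\p])=\sum_{T}\ \sum_{a}q^{(|\nu|+|a|)/2}.
\]
Here $T$ runs over the $K$-tableaux of shape $\nu$ with $\wt T\in E$, and $a$ runs over the solutions of \eqref{eq:rule} with $a_1\ge0$. Every such pair does occur: $b=a+\wt T$ lies in $D$, because $\varphi_i(T)$ is at least the $i$-score of all of $T$.

For $K=\GL_n$, Theorem \ref{thm:classical}(1) and Proposition \ref{prop:GL} give $\sum_T\sum_aq^{|a|}$ instead. Now $T$ runs over $(\mathcal T^\nu_K)_0$, and $a=b\in\Z^n$ is subject only to $a_1\ge0$ and the inequalities in \eqref{eq:rule}.

In all cases put $g_0=a_1$, $g_i=a_{i+1}-a_i$ and $\varphi_0(T)=0$. The inequalities become $g_i\ge\varphi_i(T)$ for $0\le i<N$, and $|a|=\sum_i(N-i)g_i$. We parameterize the solutions by $t_0,\dots,t_{n-1}\in\Z_{\ge0}$.
\begin{enumerate}
\item For $\Or_n$, the condition $a\in E$ says that every $g_i$ is even. So $g_i=\ev{\varphi_i(T)}+2t_i$.
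\item For $\GL_n$, we have $g_i=\varphi_i(T)+t_i$.
\item For $\Sp_{2n}$, the condition $a\in E$ says that $g_i=0$ for odd $i$. Solutions exist only if $\varphi_i(T)=0$ for odd $i$, which is the ballot condition. In that case $g_{2i}=\varphi_{2i}(T)+t_i$.
\end{enumerate}
So the contributing tableaux are those of $(\mathcal T^\nu_K)_0$, and in each case the exponent of $q$ is $d(T)+\sum_{i=0}^{n-1}(n-i)t_i$. Summing over the $t_i$,
\[
\mult_q(\pi^\nu_K,\C[\p])=\frac{1}{(1-q)(1-q^2)\cdots(1-q^n)}\sum_{T\in(\mathcal T^\nu_K)_0}q^{d(T)}.
\]
Taking $\pi^\nu_K$ trivial shows that the first factor is the Hilbert series of $\C[\p]^K$. By Theorem \ref{thm:KR}, the second factor is $m^{\nu,0}_{(G,K)}(q)$. At $q=1$ it equals $\dim(\pi^\nu_K)^M$, by Theorem \ref{thm:KR} and Frobenius reciprocity. \qed

\end{document}
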